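# A short proof that regular boundary points of two-dimensional area-minimizing currents are dense

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T$ be a two-dimensional area-minimizing current, in any codimension, which takes a $C^{2,\alpha}$ boundary curve with any multiplicity. We prove that its regular boundary points are open and dense. For $C^{3,\alpha}$ curves this is a theorem of Nardulli and Resende. Our proof uses no multivalued functions, Lipschitz approximation, center manifold or frequency function. It uses no earlier regularity theorem for minimizing currents.

## 1. Introduction

Let $\Gamma$ be a properly embedded oriented curve in an open set $U\subset\mathbb R^{2+n}$. Let $T$ be a two-dimensional, locally area-minimizing integral current in $U$ with $\partial T=Q[\Gamma]$, where $Q\ge1$. Write $\Theta(q)$ for the density of $T$ at $q$. As in [NR], a point $q\in\Gamma$ is *regular* if one of the following holds near $q$.

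* *One-sided case.* $T=\sum k_j[\Sigma_j]$, where the $k_j$ are positive integers with sum $Q$. The $\Sigma_j$ are embedded surfaces with boundary $\Gamma$ which meet only along $\Gamma$ and have distinct tangent half-planes there.
* *Two-sided case.* $\Theta(q)>Q/2$, and $\operatorname{spt}T$ lies in one embedded surface.

**Theorem 1.** *If $\Gamma$ is of class $C^{2,\alpha}$, $0<\alpha<1$, then the regular points form an open dense subset of $\Gamma$.*

### Previous results

The following results all assume a $C^{3,\alpha}$ boundary.

* De Lellis, De Philippis, Hirsch and Massaccesi [DDHM] proved density for $Q=1$, in every dimension.
* De Lellis, Nardulli and Steinbrüchel [DNS1] proved that, in dimension two, every point with $\Theta<(Q+1)/2$ is regular.
* Nardulli and Resende [NR] proved Theorem 1. They quote [DNS1] for one-sided points and adapt [DDHM] for two-sided points.
* Fleschler and Resende [FR], using [Fl], extended density to all dimensions and to Riemannian ambient spaces.

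All these proofs run through Almgren's program [Alm], including a center manifold. I know of no earlier proof that avoids it.

### What is new

The contribution is the proof, which also lowers $C^{3,\alpha}$ to $C^{2,\alpha}$. I do not reprove the higher-dimensional results or the pointwise theorem of [DNS1]. There are two steps.

1. Near a dense set of boundary points, $T$ splits into pieces, each tangent along $\Gamma$ to a single half-plane (§2). Two-sided points then need no separate theory. The tool is an explicit epiperimetric inequality with no smallness hypothesis.
2. Each piece is a single sheet (§§3–5). If not, we touch the diameter of its vertical fibres from above by a barrier. Near the touching point, one classical minimal graph approximates the average of the sheets well enough for a Carleman inequality to give a contradiction.

A reader willing to quote [DNS1], as [NR] does, needs only §2 and §6 for $C^{3,\alpha}$ curves. Sections 3–5 remove that dependence too.

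Several ideas are borrowed. Epiperimetric inequalities in this setting are due to White [W], Hirsch–Marini [HM] and [DNS2]. Our proof is in the spirit of Hurwitz's proof of the isoperimetric inequality. Splitting at one-sided points appears in [DNS1]. Averaging the sheets is Almgren's idea, and Lemma 4(c) plays the role of the higher integrability estimate in [DS]. Iterated approximation by classical minimal graphs appears in [BDF]. Carleman inequalities are derived from inner and outer variations, for multivalued maps, in [HS].

### Classical facts

Balls in $\mathbb R^{2+n}$ are written $\mathbf B_r$, and discs in $\mathbb R^2$ are written $B_r$. The theorem is local. So we may take "minimizing" to mean that $\mathbf M(T\llcorner K)\le\mathbf M(R)$ whenever $K\Subset U$ and $R$ is a rectifiable current with $\partial R=\partial(T\llcorner K)$. We use slicing, linear $L^p$ and Schauder estimates, and the following facts.

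**(A)** [All], [S, §17], [DNS2, §3]. The current $T$ is stationary for vector fields tangent to $\Gamma$. In balls missing $\Gamma$, the ratio $\Theta(X,r)=\|T\|(\mathbf B_r(X))/\pi r^2$ is nondecreasing in $r$, and it is at least $1$ if $X\in\operatorname{spt}T$.

For $q\in\Gamma$, let $\Phi_q$ be a local $C^2$ diffeomorphism straightening $\Gamma$, with $\Phi_q(q)=0$ and $D\Phi_q(q)=\mathrm{Id}$. The field $Z_q=(D\Phi_q)^{-1}\Phi_q$ is tangent to $\Gamma$, vanishes at $q$, and satisfies $DZ_q=\mathrm{Id}+O(|X-q|)$. Testing with its radial cutoffs gives, for small $s<r$ and locally uniformly in $q$,
$$e^{Cr}\Theta(q,r)-e^{Cs}\Theta(q,s)\ge c\int_{\mathbf B_r(q)\setminus\mathbf B_s(q)}\frac{|(X-q)^\perp|^2}{|X-q|^4}\,d\|T\|.\tag{1}$$
Hence $\Theta$ is upper semicontinuous on $\Gamma$, and all mass ratios are locally bounded. Blow-ups at $q$ subconverge, together with their mass measures, to minimizing cones with boundary $Q[T_q\Gamma]$.

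**(B)** [F, 4.2.25, 4.1.31]. An integral $1$-current is a sum of Lipschitz arcs and loops, with no cancellation of mass or of boundary mass. A flat $k$-cycle supported in a connected oriented $C^1$ $k$-manifold is a constant multiple of it (the constancy theorem).

**(C)** [G, Lemma 6.1]. Suppose $f\ge0$ is bounded and $f(a)\le\lambda f(b)+A(b-a)^{-k}$ for all $1\le a<b\le2$, where $0\le\lambda<1$. Then $f(1)\le C(\lambda,k)A$.

**(D)** The harmonic extension of a Lipschitz loop $\sum c_ke^{iks}$ defines an integral current spanning the loop, contained in its convex hull. Its mass is at most half the Dirichlet integral, that is, at most $\pi\sum|k||c_k|^2$.

## 2. Splitting the current

Put $d(\lambda)=\operatorname{dist}(\lambda,\frac12\mathbb Z)$.

**Lemma 2.** *Let $I$ be an oriented diameter of $\mathbf B_1$. Let $Z$ be an integral $1$-current in $\partial\mathbf B_1$, of mass $2\pi\Lambda$, such that $Z+Q[I]$ is a cycle. Then this cycle bounds an integral current in $\overline{\mathbf B}_1$ of mass at most*
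$$\pi\Big(\Lambda-\frac{d(\Lambda)}{8\Lambda+2}\Big).$$

*Proof.* Parametrize a loop of length $2\pi\lambda$ in the unit sphere with constant speed. Then $\sum|c_k|^2=1$ and $\sum k^2|c_k|^2=\lambda^2$. Let $j=\lfloor\lambda\rfloor$. Since $(|k|-j)(|k|-j-1)\ge0$ for every integer $k$,
$$\sum|k||c_k|^2\le\frac{\lambda^2+j(j+1)}{2j+1}=\lambda-\frac{(\lambda-j)(j+1-\lambda)}{2j+1}\le\lambda-\frac{\operatorname{dist}(\lambda,\mathbb Z)}{4\lambda+2}.$$
By (D), this bounds the area of a spanning disc, divided by $\pi$.

Given an arc of length $2\pi\lambda$ joining the ends of $I$, close it up by reflection across the line of $I$. The harmonic extension has the same symmetry. So half of it spans the arc together with $I$, and has area at most $\pi\big(\lambda-d(\lambda)/(8\lambda+2)\big)$.

By (B), $Z$ is a sum of $Q$ such arcs and countably many loops. Add the fillings, and use that $d$ is subadditive. ∎

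When $0\in\Gamma$ and $T_0\Gamma=\mathbb Re_1$, let $q(X)$ be the point of $\Gamma$ near $0$ with the same first coordinate as $X$.

**Proposition 3.** *Every subarc of $\Gamma$ contains a point, which we place at $0$ with $T_0\Gamma=\mathbb Re_1$, near which the following holds.*

*We have $T=T_1+\dots+T_N$, where the $T_j$ are minimizing, their supports meet only in $\Gamma$, and $\partial T_j=k_j[\Gamma]$ with $k_j\in\mathbb Z\setminus\{0\}$. There are $\beta\in(0,1)$ and continuous unit vector fields $\nu_j\perp e_1$ on $\Gamma$, distinct at each point, such that*
$$\big|X-q-|X-q|\,\nu_j(q)\big|\le C|X-q|^{1+2\beta}\qquad\text{for }X\in\operatorname{spt}T_j,\ q=q(X).\tag{2}$$
*Either all $k_j>0$, or $N=2$, $k_1>0>k_2$ and $\nu_2=-\nu_1$.*

*Proof.* **Decay of the mass ratio.** Let $\pi r^2m(r)$ be the mass of $(\Phi_q)_\#T$ in $\mathbf B_r$, and let $2\pi r\Lambda(r)$ be the mass of its slice by $\partial\mathbf B_r$. Minimality and Lemma 2 give
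$$m-Cr\le\Lambda-\frac{d(\Lambda)}{8\Lambda+2}.$$
It follows that $\Lambda-m\ge b\,d(m)-Cr$ for some $b\in(0,\frac12)$. Indeed, this is trivial if $\Lambda>m+1$; otherwise $\Lambda$ is bounded, and we use that $d$ is $1$-Lipschitz. By the coarea formula, in the sense of distributions,
$$rm'\ge2(\Lambda-m)\ge2b\,d(m)-Cr.\tag{3}$$
Since $m$ has the finite limit $\Theta(q)$ at $0$, this forces $\Theta(q)\in\frac12\mathbb Z$.

So $\Theta$ attains its minimum $\Theta_0$ on the given subarc. By upper semicontinuity, it equals $\Theta_0$ near a minimum point. By (1), after shrinking the arc, $|m(r)-\Theta_0|<\frac14$ for all $q$ in the arc and all $r\le r_0$. Then (3) gives $\big(r^{-2b}(m-\Theta_0)\big)'\ge-Cr^{-2b}$. Hence $m-\Theta_0\le Cr^{2b}$, and likewise $\Theta(q,r)-\Theta_0\le Cr^{2b}$. By (1),
$$\int_{\mathbf B_r(q)}|(X-q)^\perp|^2\,d\|T\|\le Cr^{4+2b}.$$

**Tangent cones.** For $f\in C^1_c(\mathbf B_3)$, put $f_r(X)=f((X-q)/r)$ and $\mu_{q,r}(f)=r^{-2}\int f_r\,d\|T\|$. Then
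$$r\partial_r\mu_{q,r}(f)=-r^{-2}\int\Big\{\operatorname{div}_T\big(f_r\,(X-q)\big)+Df_r\cdot(X-q)^\perp\Big\}\,d\|T\|.$$
The first term contributes $O(r)\|f\|_{C^1}$, by stationarity for $f_rZ_q$. The second contributes $O(r^b)\|f\|_{C^1}$, by Cauchy–Schwarz. So all tangent cones at $q$ have the same mass measure $\mu_q$, and
$$|\mu_{q,r}(f)-\mu_q(f)|\le Cr^b\|f\|_{C^1}.\tag{4}$$
In particular, $q\mapsto\mu_q$ is weakly continuous.

For $v\in T_q\Gamma$, take $q_r=q+rv+o(r)$ in $\Gamma$. Then $\mu_{q_r,r}$ is the translate of $\mu_{q,r}$ by $-v+o(1)$. Letting $r\to0$ shows that $\mu_q$ is invariant along $T_q\Gamma$. Its support is therefore a union of half-planes bounded by $T_q\Gamma$. Their number $N(q)$ is at most $2\Theta_0$.

By continuity of $\mu_q$, the function $N(q)$ is lower semicontinuous. Place the origin at a point where it is maximal. Near $0$, $N$ is constant and the half-planes $H_j(q)$ vary continuously. Let $\nu_j(q)$ be the unit vector in $H_j(q)\cap e_1^\perp$.

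**Splitting.** Let $X\in\operatorname{spt}T\setminus\Gamma$ be near $0$. Put $q=q(X)$ and $r=|X-q|$, so that $\operatorname{dist}(X,\Gamma)\ge r/2$. Let $\eta\le1$ be the distance from $(X-q)/r$ to $\operatorname{spt}\mu_q$. Apply (4) to a bump function of radius $\eta$ centred at $(X-q)/r$. The lower mass bound in (A) gives $\eta^3\le Cr^b$. Thus (2) holds with $\beta=b/6$, for exactly one $j$.

This divides $\operatorname{spt}T\setminus\Gamma$, near $0$, into $N$ relatively open and closed parts. Let $T_j$ be the restrictions of $T$ to them. They are minimizing, and $\partial T_j$ is supported in $\Gamma$. By the constancy theorem, $\partial T_j=k_j[\Gamma]$. Blowing up and using the constancy theorem again, the tangent cone at $q$ is $\sum k_j[H_j(q)]$. So each $k_j$ is a nonzero integer, and $\sum k_j=Q>0$.

If $k_i>0>k_j$, then $[H_i(q)]-[H_j(q)]$ is minimizing and has no boundary. Stationarity forces $\nu_i(q)=-\nu_j(q)$. This holds for every such pair, which proves the last assertion. ∎

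## 3. Comparison with one minimal graph

From now on, constants depend only on $n,Q,\alpha,\beta$ and a mass bound $M$. Write $X=(x,y)\in\mathbb R^2\times\mathbb R^n$. Given $\gamma:\mathbb R\to\mathbb R$ with $\gamma(0)\le0$ and $\|\gamma'\|_{C^{1,\alpha}}\le1$, set
$$t(x)=x_2-\gamma(x_1),\qquad\Omega=\{t>0\},\qquad\Omega_r=\Omega\cap B_r.$$

A *page* is a minimizing current $T$ in $B_1\times\mathbb R^n$, with bounded support, such that:

* $\partial T=Q[\Gamma]$, where $\Gamma$ is a graph over $\partial\Omega\cap B_1$ (possibly empty);
* $\operatorname{spt}T\setminus\Gamma$ lies over $\Omega$, and $T$ projects to $Q[\Omega_1]$;
* $\|T\|(\mathbf B_r(X))\le Mr^2$ for all balls.

Its *width* $\omega(x)$ is the diameter of the fibre of $\operatorname{spt}T$ over $x$. The width is upper semicontinuous.

Let $F(p)=\sqrt{\det(\mathrm{Id}+p^Tp)}$ and $\mathcal M(u)=\operatorname{div}DF(Du)$. A *reference on $B_r$* is a map $u:\mathbb R^2\to\mathbb R^n$ whose graph contains $\Gamma$, such that
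$$\mathcal M(u)=0\text{ in }\Omega_r,\qquad[u]:=\|Du\|_{C^{1,\alpha}(\mathbb R^2)}\le\varepsilon_0.$$
Here $\varepsilon_0$ is a small constant.

Given a reference, put $w=y-u(x)$, and let $S$ be the current $T$ written in the coordinates $(x,w)$. Integrals with no indicated measure are taken against $\|S\|$, which is comparable to $\|T\|$. For $E\subset\mathbb R^2$, the symbols $\int_E$ and $\sup_E$ refer to the part of the support over $E$. A page is *$\eta$-flat* if it has a reference on $B_1$ with $[u]\le\eta$ and $\sup_{B_1}|w|\le\eta$.

For a unit simple $2$-vector $\xi$, normally $\xi=\vec S$, put
$$g=|\xi-e_1\wedge e_2|,\qquad J=\langle dx_1\wedge dx_2,\xi\rangle,\qquad p=\big(\langle dw\wedge dx_2,\xi\rangle,\ \langle dx_1\wedge dw,\xi\rangle\big).$$
Then $J=1-g^2/2$ and $|p|^2=g^2+O(g^4)$. If $J>0$, the plane $\xi$ has slope $p/J$.

### The excess functional

The $1$-forms $\sigma_i=F_{p^i_1}(Du)\,dx_2-F_{p^i_2}(Du)\,dx_1$ are closed on $\overline\Omega\cap B_r$. Hence the form $F(Du)\,dx_1\wedge dx_2+\sum dw^i\wedge\sigma_i$ vanishes on compactly supported cycles over that set. Subtract it from the area integrand, written in the coordinates $(x,w)$. We obtain an integrand $\mathcal L(x,\xi)$ which $S$ minimizes over $\overline\Omega\cap B_r$. On graphs it is the Weierstrass excess
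$$\mathcal W(x,p)=F(Du+p)-F(Du)-DF(Du):p=\tfrac12A[p,p]+O(|p|^3),\qquad A=D^2F(Du).$$
The integrand $\mathcal L$ is smooth in $(Du,\xi)$ and vanishes to second order at $\xi=e_1\wedge e_2$. It equals $g^2/2$ when $Du=0$. So $g^2/4\le\mathcal L\le g^2$, and
$$\int_K g^2\,d\|S\|\le4\int g^2\,d\|R\|\tag{5}$$
whenever $\partial R=\partial(S\llcorner K)$ and both currents have compact support over $\overline\Omega\cap B_r$.

Now vary $S$ along the field $(Y(x),\zeta(x)+\phi(x)w)$, where $Y,\zeta,\phi\in C_c^1(B_r)$ and $Y,\zeta$ vanish on $\partial\Omega$. This gives
$$\begin{aligned}&\int A[p,\,D\zeta+\phi p+w\otimes D\phi-p\,DY]+\tfrac12A[p,p]\operatorname{div}Y\\&\qquad=O\Big(\int\big(|D\zeta|+|w||D\phi|+[u]|Y|\big)g^2+\big(|\phi|+|DY|\big)g^3\Big).\end{aligned}\tag{6}$$
Indeed, where $g$ is small, this is the Taylor expansion of the usual integrand
$$\mathcal W_p:(D\zeta+\phi p+w\otimes D\phi-p\,DY)+\mathcal W\operatorname{div}Y+\mathcal W_x\cdot Y.$$
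Where $g$ is not small, every term is bounded by the error.

**Lemma 4.** *Let $u$ be a reference on $B_r$, and let $B_{2s}(x)\subset B_r$.*

*(a) $\int_{B_s(x)}g^2\le Cs^{-2}\int_{B_{2s}(x)}|w|^2$.*

*(b) On the fibre over $x$, we have $|w|^2\le Cs^{-2}\int_{B_s(x)}|w|^2$.*

*(c) There is a constant $\vartheta\in(0,1)$ such that, for every ball $\mathbf B_{2s}$ lying over $\Omega_r$,*
$$\int_{\mathbf B_s}g^{2+\vartheta}\le Cs^{-\vartheta}\Big(\int_{\mathbf B_{2s}}g^2\Big)^{1+\vartheta/2}.$$

*Proof.* (a) Let $s\le a<b<2s$. Take a cutoff $\lambda$ equal to $0$ on $B_a(x)$ and to $1$ near $\partial B_b(x)$. Use in (5) the image of $S$ under the map $(x,w)\mapsto(x,\lambda w)$, which fixes $\partial S$.

Over $B_a(x)$ the image is $Q[\Omega\cap B_a(x)]$, for which $g=0$. Elsewhere the image $\xi'$ of $\vec S$ satisfies
$$2\big(|\xi'|-\langle dx_1\wedge dx_2,\xi'\rangle\big)\le|\xi'-e_1\wedge e_2|^2\le C(g^2+|w|^2|D\lambda|^2).$$
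Hence
$$\int_{B_a(x)}g^2\le C\int_{B_b(x)\setminus B_a(x)}g^2+\frac C{(b-a)^2}\int_{B_{2s}(x)}|w|^2.$$
Add $C\int_{B_a(x)}g^2$ to both sides and apply (C).

(b) Regard $w=y-u(x)$ as a function on $\mathbb R^{2+n}$, and let $\Delta_T$ be the trace of the Hessian on the tangent plane of $T$. Since $u$ is minimal, $D^2w$ has zero trace on the plane $\ker Dw$. The tangent plane of $T$ is within $C|\nabla^Tw|$ of that plane. So $|\Delta_Tw|\le C\varepsilon_0|\nabla^Tw|$, and $f=|w|^2$ satisfies $\Delta_Tf\ge-f$.

Both $f$ and $Df$ vanish on $\Gamma$. So the usual monotonicity computation has no boundary term, and gives
$$\frac d{d\rho}\Big(\rho^{-2}\int_{\mathbf B_\rho(X_0)}f\,d\|T\|\Big)\ge\frac1{2\rho^3}\int_{\mathbf B_\rho(X_0)}(\rho^2-|X-X_0|^2)\,\Delta_Tf\,d\|T\|.$$
Thus $e^{\rho^2/4}\rho^{-2}\int_{\mathbf B_\rho(X_0)}f\,d\|T\|$ is nondecreasing. For $X_0\in\operatorname{spt}T$, its limit at $0$ is at least $\pi f(X_0)$.

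(c) We first show that, for balls $\mathbf B_{2\rho}$ over $\Omega_r$,
$$\rho^{-2}\int_{\mathbf B_\rho}g^2\le C\Big(\rho^{-2}\int_{\mathbf B_{2\rho}}g^{3/2}\Big)^{4/3}.\tag{7}$$
Normalize $\rho=1$, put the centre at $0$, and write $Z=(x,w)$ and $z=x_1+ix_2$. Almost every spherical slice of $S$ is a sum of loops. Parametrize them by
$$\dot Z=(Z\cdot\xi_1)\xi_2-(Z\cdot\xi_2)\xi_1,$$
where $\vec S=\xi_1\wedge\xi_2$ with $\xi_1,\xi_2$ orthonormal. Then $|\dot z-iz|+|\dot w|\le Cg$, and the speed is $|Z|$ times the coarea factor.

Let $2\pi\lambda_j$ be the period of the $j$-th loop, and $G_j$ the time integral of $g^{3/2}$ along it. By the coarea formula, some radius in $(1,2)$ has
$$\sum\lambda_j\le C,\qquad\sum G_j\le C\int_{\mathbf B_2}g^{3/2}.$$
Rescale the $j$-th period to $2\pi$, and put $f=(z'-i\lambda_jz,\,w')$, so that $|f|\le C\lambda_jg$. The projection of the harmonic filling $R_j$ has signed area $\pi\sum k|\hat z_k|^2$. By (D), Hölder and Hausdorff–Young,
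$$\begin{aligned}\tfrac12\int g^2\,d\|R_j\|&\le2\pi\sum_{k<0}|k||\hat z_k|^2+\pi\sum_k|k||\hat w_k|^2\\&\le2\pi\sum_{k\ne0}\frac{|\hat f_k|^2}{|k|}\le C\|f\|_{L^{3/2}}^2\le C\lambda_j^{2/3}G_j^{4/3}.\end{aligned}$$
Summing over $j$ and using (5) proves (7).

The rest is Gehring's argument. Normalize $s=1$ and put $E=\int_{\mathbf B_2}g^2$. Let $1\le a<b\le2$ and $\ell>\ell_0:=10E^{1/2}/(b-a)$.

Almost every point of $\mathbf B_a\cap\{g>\ell\}$ is the centre of a largest closed ball, of radius $\rho\le b-a$, on which $\int g^2\ge\ell^2\rho^2$. Necessarily $10\rho<b-a$. Maximality and (7) give, for the concentric balls,
$$\int_{\mathbf B_{10\rho}}g^2\le100\ell^2\rho^2\le C\ell^{1/2}\int_{\mathbf B_{2\rho}\cap\{g>c\ell\}}g^{3/2}.$$
By Vitali's covering lemma,
$$\int_{\mathbf B_a\cap\{g>\ell\}}g^2\le C\ell^{1/2}\int_{\mathbf B_b\cap\{g>c\ell\}}g^{3/2}.$$
Multiply by $\vartheta\ell^{\vartheta-1}$ and integrate in $\ell$. This gives $\int_{\mathbf B_a}g^{2+\vartheta}\le\ell_0^\vartheta E+C\vartheta\int_{\mathbf B_b}g^{2+\vartheta}$. Choose $\vartheta$ with $C\vartheta\le\frac12$ and apply (C). ∎

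Next we use Newton's method to centre the reference.

**Proposition 5.** *Let $T$ be $\delta$-flat with $\delta$ small, and let $\omega\le h$, where $0<h\le\delta$. Then there is a reference $u'$ on $B_{1/2}$ such that, with $w'=y-u'(x)$,*
$$[u'-u]\le C\delta,\qquad\sup_{B_{1/2}}|w'|\le Ch,\qquad\int_{B_{1/2}}(|w'|-\omega)_+^2\le Ch^3.$$
*The same holds if the condition $[u]\le\delta$ is weakened to $[u]\le\varepsilon_0/4$.*

*Proof.* Fix a bounded domain $D$ with $D\cap B_1=\Omega_1$ and uniformly $C^{2,\alpha}$ boundary. If $\partial\Omega$ misses $B_1$, take $D=B_1$. Otherwise take the image, under $x\mapsto(x_1,x_2+\gamma(x_1))$, of a fixed smooth domain with a long flat side.

Let $\mathcal X$ be the space of $C^{2,\alpha}(\overline D)$ maps vanishing on $\partial D$. We extend them to $\mathbb R^2$ with comparable norm. The symmetric operator $L=\operatorname{div}(A\,D\,\cdot)$ is a small perturbation of the Laplacian. So $L:\mathcal X\to C^\alpha(\overline D)$ is invertible, and it obeys the usual $L^p$ estimates.

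**One step.** Let $u$ be a reference on $B_r$ with $[u]\le\varepsilon_0/2$ and $\sup_{B_r}|w|\le\delta$. Let $K$ denote constants of the form $Cs^{-C}$, and suppose $K\delta$ is small. We construct a reference $u'$ on $B_{r-2s}$ with
$$[u'-u]\le K\delta,\qquad\int_{B_{r-2s}}(|w'|-\omega)_+^2\le K\delta^3,\qquad\sup_{B_{r-4s}}|w'|\le K(h+\delta^{3/2}).\tag{8}$$

By Lemma 4(a), $\int_{B_{r-s}}g^2\le K\delta^2$. The slice of $S$ over almost every $x\in\Omega_1$ consists of points $w_i$ with integer weights $m_i$ of sum $Q$. Put $\bar w(x)=Q^{-1}\sum m_iw_i$. Let $\zeta\in\mathcal X$ be supported in $B_{r-s}$. Since $w=0$ on $\partial S$, Stokes' theorem and (6) give
$$Q\Big|\int_\Omega\bar w\cdot L\zeta\,dx\Big|=\Big|\int A[p,D\zeta]\Big|\le K\delta^2\|D\zeta\|_\infty\le K\delta^2\|L\zeta\|_{L^3(D)}.$$
By Hahn–Banach, there is $f$ with $\|f-\bar w\|_{L^{3/2}(\Omega_{r-s})}\le K\delta^2$ and $\int_\Omega f\cdot L\zeta\,dx=0$ for all such $\zeta$.

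This $f$ is a classical solution vanishing on $\partial\Omega$. Indeed, for $\eta\in C_c^\infty(B_{r-s})$ and any $\zeta\in\mathcal X$,
$$\int_\Omega\eta f\cdot L\zeta\,dx=-\int_\Omega f\cdot[L,\eta]\zeta\,dx,$$
and the commutator has order one. By duality, the $W^{2,2}$ estimate gives $\eta f\in L^2$, and then the $W^{1,2}$ estimate gives $\eta f\in W_0^{1,2}(D)$. Schauder estimates now apply. Cutting off $f$, we obtain $v\in\mathcal X$ with $\|v\|_{\mathcal X}\le K\delta$, such that $v=f$ and $Lv=0$ on $\Omega_{r-2s}$.

By the inverse function theorem, there is $v'\in\mathcal X$ with
$$\mathcal M(u+v')=\mathcal M(u)+Lv,\qquad\|v'-v\|_{\mathcal X}\le K\delta^2.$$
So $u'=u+v'$ is a reference on $B_{r-2s}$, and $\|\bar w-v'\|_{L^1(\Omega_{r-2s})}\le K\delta^2$.

Let $e(x)\le K\delta$ be the distance from $v'(x)$ to the convex hull of the fibre of $\operatorname{spt}S$. Then $|w'|\le\omega+e$. Where all weights $m_i$ are positive, $e\le|\bar w-v'|$. By the area formula, the remaining points of $\Omega_{r-s}$ have measure at most $\int_{B_{r-s}}J_-\le K\delta^2$. Finally, the projection of $\|S\|$ is $Q\,dx$ plus the projection of $\frac12g^2\|S\|$. Together these facts give $\int_{B_{r-2s}}e^2\le K\delta^3$. This is the second bound in (8), and Lemma 4(b) gives the third.

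**Iteration.** For $k=0,1,\dots$, apply (8) with $s=2^{-k-5}$ and height $\delta_k=\delta^{(5/4)^k}$, as long as $h\le\delta_k^{3/2}$. At step $k$ we have $K\le C^{k+1}$. For small $\delta$, it follows that $2K\delta_k^{3/2}\le\delta_{k+1}$, and that the changes in $[u]$ sum to at most $C\delta$.

After finitely many steps we have a reference on $B_{3/4}$ of height at most $\min(\delta,h^{2/3})$. Apply (8) twice more with $s=1/32$. The first application gives height $Ch$, and the second gives the proposition. ∎

## 4. A Carleman inequality

**Lemma 6.** *Let $\varphi$ be smooth on $\overline B_1$, with $D\varphi\ne0$ and $\Delta\varphi>0$. Let $u$ be a reference on $B_{1/2}$ with $\sup_{B_{1/2}}|w|\le1$. If $[u]$ and $1/\tau$ are small, depending on $\varphi$, then for $0\le\chi\in C_c^1(\Omega_{1/2})$,*
$$\int\chi e^{2\tau\varphi}|w|^2\le C_\varphi\tau^4\int e^{2\tau\varphi}\big\{|D\chi|(g^2+|w|^2)+\chi(g^3+|w|^3)\big\}.$$

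*Proof.* Give $\mathbb R^2$ the metric of the graph of $u$. Give $w\in\mathbb R^n$ the length of the component of $(0,w)$ normal to that graph. Both metrics are within $C[u]$ of the Euclidean ones in $C^1$. In this proof, norms, $\nabla$ and $\operatorname{div}$ refer to these metrics, and integrals carry the area factor $F(Du)$.

For orthonormal vectors $f_1,f_2$ and small vectors $v_1,v_2$,
$$|(f_1+v_1)\wedge(f_2+v_2)|=\langle(f_1+v_1)\wedge(f_2+v_2),f_1\wedge f_2\rangle+\tfrac12\sum|v_a^\perp|^2+O(|v|^3).$$
Hence
$$A[p,p]=F(Du)|p|^2+\sum c_{ij}(x)(p_1^ip_2^j-p_2^ip_1^j),$$
with $c$ antisymmetric and $\|c\|_{C^1}\le C[u]$. The determinant terms cancel identically in the $Y$-part of (6). In the $\phi$-part they equal $S\big(\sum c_{ij}\,d(\phi w^i)\wedge dw^j\big)$ up to cubic errors. By Stokes' theorem this is $O(\int[u]|\phi||w|g)$.

This proves the first two of the following identities. The third is Stokes' theorem for $|w|^2$ times the contraction of the area form with $Z$. Here $\phi,Y,Z\in C_c^1(\Omega_{1/2})$, and $f_1,f_2$ is an orthonormal frame.
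$$\begin{aligned}
\int\phi|p|^2+\langle w,p\nabla\phi\rangle&=O\Big(\int[u]|\phi||w|g+|\phi|g^3+|D\phi||w|g^2\Big),\\
\int\sum_a\langle pf_a,p\nabla_{f_a}Y\rangle-\tfrac12|p|^2\operatorname{div}Y&=O\Big(\int[u]|Y|g^2+|DY|g^3\Big),\\
\int|w|^2\operatorname{div}Z+2\langle w,pZ\rangle&=O\Big(\int[u]|Z||w|^2+|DZ||w|^2g^2\Big).
\end{aligned}$$

Put $V=\tau\nabla\varphi$ and $H=\tau\nabla^2\varphi$. Take $f_1=V/|V|$, and write $P_a=pf_a$ and $W=|V|w$. Let $m=\tau D^2\varphi(D\varphi,D\varphi)/|D\varphi|^2$, computed in the Euclidean metric, so that $m=H_{11}+O([u]\tau)$. With $E=\chi e^{2\tau\varphi}$, choose
$$\phi=E(|V|^2+m),\qquad Y=EV,\qquad Z=E|V|^2V.$$
Apart from terms containing $D\chi$, the three integrands on the left are $E$ times, respectively,
$$\begin{aligned}
&(|V|^2+m)\big(|P_1|^2+|P_2|^2+2\langle W,P_1\rangle\big)+2\langle W,H_{11}P_1+H_{12}P_2\rangle+\langle w,p\nabla m\rangle,\\
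&\big(|V|^2+\tfrac12(H_{11}-H_{22})\big)\big(|P_1|^2-|P_2|^2\big)+2H_{12}\langle P_1,P_2\rangle,\\
&\big(2|V|^2+3H_{11}+H_{22}\big)|W|^2+2|V|^2\langle W,P_1\rangle.
\end{aligned}$$
With $\mathcal N=|p|+|W|$, their sum is
$$2|V|^2|P_1+W|^2+\tfrac12(\operatorname{tr}H)\big(|W|^2+|P_2|^2\big)+O\big(\tau|P_1+W|\mathcal N+(1+[u]\tau)\mathcal N^2\big).$$
Since $|V|\ge c\tau$ and $\operatorname{tr}H\ge c\tau$, this sum is at least $c\tau\mathcal N^2$.

The right-hand terms containing $[u]$ are at most $C[u]\tau E(\mathcal N^2+g^3)$, and their quadratic part is absorbed. All remaining terms are bounded by the right side of the lemma. ∎

Fix the constants
$$\theta=\min(\beta/2,\vartheta/4),\qquad\kappa=\theta/20,\qquad\varepsilon=\kappa^2/4000.$$

**Proposition 7.** *Suppose that a page is sufficiently flat, that $\tau$ is sufficiently large, and that*
$$\omega(x)\le\min(t,1)^{1+\beta}\exp\big(-\tau(e^{-\kappa x_2}-\varepsilon)\big)\quad\text{on }\Omega_1.\tag{9}$$
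*Then $\omega(0)\le e^{-(1+4\varepsilon)\tau}$.*

*Proof.* Put $h=e^{-(1-2\kappa)\tau}$, so that $\omega\le h\min(t,1)^{1+\beta}$. Use the reference given by Proposition 5.

Apply Lemma 6 with $\varphi=e^{-\kappa x_2}-\kappa^2|x|^2/8$ and $\chi=\chi_0(x)\chi_1(t/\sigma)$, where $\sigma=h^{1/4}$. Here $\chi_0\in C_c^\infty(B_{3/8})$ equals $1$ on $B_{1/4}$, while $\chi_1$ equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Since $\varphi\le1+2\kappa$, our choice of constants gives
$$e^{2\tau\varphi}h^{2+\theta}\le e^{-10\varepsilon\tau}\ \text{ on }B_1,\qquad e^{2\tau\varphi}\omega^2\le e^{-10\varepsilon\tau}\ \text{ on }\Omega_1\setminus B_{1/8}.\tag{10}$$
There are three terms to estimate.

*The boundary layer.* Since $|w|\le Ch$, the mass over $B_{1/2}\cap\{t<6\sigma\}$ is at most $C\sigma$. By Proposition 5, the integral of $|w|^2$ over this set is at most $Ch^2\sigma^{3+2\beta}+Ch^3\le C\sigma^3h^{2+\theta}$. Lemma 4(a), on discs of radius $\sigma$, gives
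$$\sigma^{-1}\int_{B_{3/8}\cap\{t<2\sigma\}}(g^2+|w|^2)\le Ch^{2+\theta}.$$

*The cubic terms.* By Lemma 4(a), $\int_{B_{7/16}}g^2\le Ch^2$. Apply Lemma 4(c) on balls of radius $\sigma/4$ whose doubles have bounded overlap. This gives
$$\int\chi(g^3+|w|^3)\le C\sigma^{-\vartheta}h^{2+\vartheta}+Ch^3\le Ch^{2+\theta}.$$

*The outer annulus.* On discs of radius $2/\tau$, the weight varies by a bounded factor. By Lemma 4(a), Proposition 5 and (10),
$$\int_{B_{3/8}\setminus B_{1/4}}e^{2\tau\varphi}(g^2+|w|^2)\le C\tau^2\int_{B_{1/2}\setminus B_{1/8}}e^{2\tau\varphi}|w|^2\le C\tau^2e^{-10\varepsilon\tau}.$$

Insert these bounds in Lemma 6, use (10), and add back the boundary layer. We get
$$\int_{B_{1/4}}e^{2\tau\varphi}|w|^2\le C\tau^6e^{-10\varepsilon\tau}.$$
Since $\varphi(0)=1$, Lemma 4(b) with $s=1/\tau$ gives $\omega(0)\le C\tau^4e^{-(1+5\varepsilon)\tau}$. ∎

## 5. Each piece is a single sheet

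**Proposition 8.** *In Proposition 3, each $T_j$ equals $k_j[\Sigma_j]$ near $0$, where $\Sigma_j$ is a $C^{2,\alpha}$ minimal graph with boundary $\Gamma$.*

*Proof.* **Normalization.** Rotate so that $\nu_j(0)=e_2$, and write $\Gamma=\{(x_1,\gamma(x_1),\psi(x_1))\}$. By (2), the points of $\operatorname{spt}T_j\setminus\Gamma$ near $0$ satisfy
$$t>0,\qquad|y-\psi(x_1)-t\,a(x_1)|\le Ct^{1+2\beta},$$
where $a$ is continuous and $a(0)=0$.

Restrict $\pm T_j$ to a small box and dilate it to unit size. Extend $\gamma$ and $\psi$ to $\mathbb R$ by a cutoff. By (A) and the constancy theorem, we obtain a page of multiplicity $|k_j|$, with $M$ independent of the box.

As the box shrinks, $\gamma$ and $\psi$ tend to $0$ in $C^{2,\alpha}$, and $\sup|y|\to0$. The inverse function theorem solves $\mathcal M(u)=0$ in the domain $D$ of §3 with boundary values $\psi(x_1)$, and $u\to0$ in $C^{2,\alpha}$. So for any $\eta>0$ we may assume that
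$$\text{the page is $\eta$-flat},\qquad\gamma(0)=0,\qquad|\gamma'|\le\eta,\qquad\omega\le e^{-1/\eta}t^{1+2\beta}.$$
Below, $o(1)$ refers to $\eta\to0$. Put $\ell=t+x_1^2$. We claim that $\omega=0$ on $\Omega_1\cap\{\ell<\eta\}$ when $\eta$ is small. Suppose not.

**The touching point.** Define $f$ on $\overline\Omega\cap\overline B_{3/4}$ by
$$\omega=t^{1+\beta}e^{-1/f},$$
with $f=0$ where $\omega=0$. Then $0\le f\le\eta$. The spare factor $t^\beta$ makes $f$ tend to $0$ at $\partial\Omega$, so $f$ is upper semicontinuous.

Choose $\delta\in(0,\eta)$ so small that the maximum of
$$f+\delta\log f-\ell$$
exceeds $-\eta$. Let $\bar x$ be a maximum point. Then $f(\bar x)>0$ and $\ell(\bar x)<2\eta$, so $\bar x\in\Omega$ and $\bar x=o(1)$. Put
$$\tau=1/f(\bar x)\ge1/\eta,\qquad\rho=\delta+1/\tau\le2\eta,\qquad\bar t=t(\bar x).$$
Maximality says that $f-1/\tau+\delta\log(\tau f)\le\ell-\ell(\bar x)$. Since $f-1/\tau\ge\tau^{-1}\log(\tau f)$ and $|D\ell|\le3$, we get
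$$\frac1{f(x)}\ge\tau e^{-(\ell(x)-\ell(\bar x))/\rho},\qquad f(x)\le\frac1\tau+3|x-\bar x|.\tag{11}$$

Choose the scale
$$r=\kappa\rho\ \text{ if }\bar t\ge e^{-\varepsilon\tau}\ \text{ (Case 1)},\qquad r=\bar t/\varepsilon\ \text{ if }\bar t<e^{-\varepsilon\tau}\ \text{ (Case 2)}.$$
The map $(x,y)\mapsto(x-\bar x,y)/r$ produces a new page, with $\tilde\omega(x)=\omega(\bar x+rx)/r$ and $\tilde t(x)=t(\bar x+rx)/r$.

**The new page is $o(1)$-flat.** Let $r\le R\le\frac12$. On $B_R(\bar x)$ we have $f\le\min(\eta,CR)$ in Case 1, by (11), and $t\le3R$ in Case 2. In both cases $\omega\le\eta'R^{1+\beta}$ there, where $\eta\le\eta'=o(1)$.

Start at the radius $R=2^kr\in(\frac14,\frac12]$, and halve it $k$ times. At each step apply Proposition 5 to the page rescaled by $R$, whose width is at most $\eta'R^\beta$. Inductively, its height over the reference is at most $C\eta'R^\beta$. Rescaling does not increase $[u]$, and the changes in $[u]$ sum to at most $C\eta'$. So the new page is $C\eta'$-flat.

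**Case 1.** For $x\in B_1$, we have $(\ell(\bar x+rx)-\ell(\bar x))/\rho=\kappa x_2+o(1)$. Also $t(\bar x+rx)\le\min(\tilde t(x),1)$ on the new domain, and $1/r\le\tau/\kappa=e^{o(\tau)}$. So (11) shows that $\tilde\omega$ satisfies (9). But
$$\tilde\omega(0)\ge\bar t^{\,1+\beta}e^{-\tau}\ge e^{-(1+2\varepsilon)\tau},$$
contradicting Proposition 7.

**Case 2.** Now $r\tau^2=o(1)$, so (11) gives $1/f\ge\tau-1$ on $B_r(\bar x)$. Define $\tau'\ge\tau$ by $e^{-\tau'}=r^\beta e^{-\tau}$. Then $\tilde\omega\le e^{1-\tau'}\,\tilde t^{\,1+\beta}$.

Since $\tilde t=\varepsilon+x_2+o(1)$, on the new domain we have $\tilde t\le2$ and $x_2\ge-2\varepsilon$. Hence $e^{-\kappa x_2}-\varepsilon\le1-\varepsilon/2$ there, and $\tilde\omega$ satisfies (9) with $\tau'$ in place of $\tau$. But $\tilde\omega(0)=\varepsilon^{1+\beta}e^{-\tau'}$, again contradicting Proposition 7. This proves the claim.

**Smoothness.** Taking a smaller box, we may assume $\omega\equiv0$. Apply Proposition 5 and let $h\to0$. By Arzelà–Ascoli, the references subconverge to a $C^{2,\alpha}$ solution whose graph is the support over $\overline\Omega\cap B_{1/2}$. The constancy theorem finishes the proof. ∎

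## 6. Proof of Theorem 1

One-sided regularity is an open condition by definition. Near a two-sided regular point, the constancy theorem shows that $\Theta$ is constant on $\Gamma$. So two-sided regularity is open too.

By Propositions 3 and 8, every subarc of $\Gamma$ contains a point near which $T=\sum k_j[\Sigma_j]$, and the $\Sigma_j$ meet only along $\Gamma$. By (2), the tangent half-plane of $\Sigma_j$ at $q$ is $T_q\Gamma+\mathbb R_+\nu_j(q)$.

If all $k_j>0$, the point is a one-sided regular point. If moreover $\Gamma$ is $C^{k,\alpha}$ with $k\ge3$, then so are the sheets, by Schauder theory.

Otherwise $N=2$, $k_1>0>k_2$ and $\nu_2=-\nu_1$. Then $\Sigma_1$ and $\Sigma_2$ are graphs over the two sides of the projection of $\Gamma$, with the same values and first derivatives along it. Their union is the graph of a $C^{1,1}$ weak solution of the minimal surface system, and is therefore smooth. The density is $(k_1-k_2)/2>Q/2$, so the point is a two-sided regular point. ∎
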